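# A sumset Roos bound for the sum-rank metric, and polynomial-time decoding up to the Roos bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alfarano, Lobillo, Neri and Wachter-Zeh proved Roos and Hartmann–Tzeng bounds for cyclic-skew-cyclic codes in the sum-rank metric. We strengthen their result in two ways. First, we prove one inequality for arbitrary sumsets and all generalized weights. It needs no coprimality assumption, contains both of their bounds, and can exceed them by an unbounded factor. Second, we show that every code satisfying their Roos bound over a finite field can be decoded up to half that bound in randomized polynomial time. Earlier decoders need extra conditions to reach this radius. To our knowledge, the second result is new even for classical cyclic codes.

## 1. Setting and results

Let $L/K$ be a cyclic extension of degree $m$, with Galois generator $\sigma$ and normal element $\beta$. Let $\omega\in K$ be a primitive $\ell$-th root of unity. Put $n=\ell m$ and $G=\mathbb Z_\ell\times\mathbb Z_m$. Subspaces and dimensions are over $L$ unless stated otherwise.

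The sum-rank weight of $y\in L^{\ell\times m}$ is $\sum_i\dim_K\langle y_{i0},\dots,y_{i,m-1}\rangle_K$. We identify $y$ with its *spectrum*
$$S(h)=\sum_{i,j}y_{ij}\,\omega^{ih_1}\sigma^{j+h_2}(\beta),\qquad h=(h_1,h_2)\in G.$$
This is a bijection onto $L^G$, since Vandermonde and Moore matrices are invertible. For $T\subseteq G$, let $\mathcal C_T=\{S:S|_T=0\}$, and let $d(T)$ be its minimum distance.

The codes of [1] are defined over a subfield of $L$, with ranks taken over a subfield $E\subseteq K$. Such a code lies in $\mathcal C_T$ if its defining set contains $(\omega^{h_1},\sigma^{h_2}\beta)$ for all $h\in T$. Ranks over $E$ are at least ranks over $K$, so bounds and decoders for $\mathcal C_T$ apply to it.

### Previous results

Suppose $\gcd(\ell,m)=1$, and identify $\mathbb Z_n$ with $G$ by $1\mapsto(1,1)$. Martínez-Peñas [9] proved the sum-rank BCH bound and decoded up to half of it. The best general defining-set bounds we know in this metric are those of [1]. They give $d(T)\ge\delta+r$ when $T$ contains a translate of one of the following sets.

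* **(Roos)** $B+\{0,s,\dots,(\delta-2)s\}$, where $B\subseteq\{0,\dots,\delta+r-2\}$, $|B|=r+1$ and $\gcd(n,s)=1$.
* **(HT)** $\{0,\dots,\delta-2\}t_1+\{0,\dots,r\}t_2$, where $\gcd(n,t_1)=1$ and $\gcd(n,t_2)<\delta$.

The Hamming case $m=1$ is classical [7, 13] and has further extensions [5, 14]. For the rank case $\ell=1$, see [2, 11] and the shift bound in [10].

The decoders of Feng–Tzeng [6], Duursma–Kötter [4] and Couvreur–Panaccione [3] reach half the Roos bound in the Hamming metric only under additional conditions. The same is true of Muñoz's rank-metric decoders [11].

### New results

Define semilinear translations by $(D^gS)(h)=\sigma^{-g_2}(S(g+h))$. For a subgroup $H\le G$, the $D^h$ with $h\in H$ act on both $L^G$ and $L^H$. An *$H$-module* is a subspace stable under them. Write $\langle X\rangle_H$ for the $H$-module generated by $X$.

On words, $D^g$ acts by $y_{ij}\mapsto\omega^{ig_1}\sigma^{-g_2}(y_{ij})$. The characters $\omega^{ig_1}$ separate the blocks, and the Galois conjugates of a block span a space whose dimension is its rank. Hence
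$$\operatorname{wt}(S)=\dim\langle S\rangle_G .$$
This is a form of the Dickson-matrix formula for the weight; see [12].

The $j$-th generalized sum-rank weight of $\mathcal C_T$ is
$$d_j(T)=\min\{\dim\langle X\rangle_G: X\subseteq\mathcal C_T,\ \dim X=j\},\qquad\min\emptyset=\infty .$$
Thus $d_1=d$. For $A\subseteq H$, let $d^H(A)$ be the minimum of $\dim\langle S\rangle_H$ over the nonzero $S\in L^H$ that vanish on $A$.

**Theorem 1.** For all $\ell,m$, all subgroups $H\le G$, all $\emptyset\ne A\subsetneq H$, all $B\subseteq G$ and all $j\ge1$,
$$d_j(A+B)\ \ge\ \min\{\,d_j(H+B),\ d_{j+d^H(A)-2}(B)\,\}.$$

**Corollary 2.** Let $G$ be cyclic. Obtain $B$ by deleting $g$ terms from a progression of $b+g$ terms whose step generates $G$. Let $s_1,\dots,s_k$ satisfy $B+\langle s_i\rangle=G$, and let $r_i\ge0$ satisfy $\sum r_i\ge g$. If $T\supseteq B+\sum_i\{0,s_i,\dots,r_is_i\}$, then
$$d_j(T)\ge b+j+r_1+\dots+r_k .$$

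The case $j=k=1$ already contains both (Roos) and (HT). It replaces the hypothesis $\gcd(n,s)=1$ in (Roos) by the weaker one that $B$ meets every class modulo $\gcd(n,s)$. This hypothesis cannot be dropped, because the indicator function of a missed class is a codeword of weight $\gcd(n,s)$.

**An unbounded gap.** Let $\ell\ge3^k$, $\gcd(\ell,m)=1$, $3\nmid n$ and $T=\sum_{i<k}\{0,3^i\}$. Corollary 2 with $B=\{0\}$ gives $d(T)\ge k+2$.

The bounds of [1] give at most $6$, for every choice of primitive root and normal element. Indeed, $\omega^h$ occurs in the defining set of $\mathcal C_T$ only if $h\in T\bmod\ell$, and this set has no three-term progression with nonzero step. This forces $\delta\le3$. In (HT) it also forces $r\le1$. In (Roos), $B$ has at most two runs, each of length at most two, so $r\le3$.

**Theorem 3.** Let $K$ be finite, let $\gcd(\ell,m)=1$, and let $T$ contain a translate of a set (Roos). There is a Las Vegas algorithm that corrects every error of sum-rank weight at most $\lfloor(\delta+r-1)/2\rfloor$ in $\mathcal C_T$, in expected time polynomial in $n$ and $\log|K|$.

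The exponent is an absolute constant, but a very large one, so Theorem 3 is a complexity result and not a practical decoder. It covers all patterns (Roos), but not the additional patterns of Corollary 2. For $m=1$, the proof of Theorem 1 is close to the product arguments of [5, 13, 14].

## 2. Proof of the bound

The formula for $D^g$ on words shows that $L^G$ is a direct sum of one-dimensional $H$-modules. So are its submodules and quotients, including $L^H$.

**Lemma 4.**

(a) If $0\ne X\subseteq L^H$ vanishes on $A$, then $\dim\langle X\rangle_H\ge\dim X+d^H(A)-1$.

(b) Let $H=\langle s\rangle$, let $M\subseteq L^H$ be a module, and let $\emptyset\ne B\subseteq H$. Let $M_k$ consist of the elements of $M$ vanishing on $B+\{0,s,\dots,ks\}$. Then $M_{k+1}\subsetneq M_k$ unless $M_k=0$. In particular, $d^H(A)\ge k+1$ for a progression $A$ with $k$ terms and step $s$.

*Proof.* (a) A submodule of $\langle X\rangle_H$ of codimension $\dim X-1$ contains a nonzero element of $X$.

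(b) If $M_{k+1}=M_k$, then $D^sM_k\subseteq M_k$, so the elements of $M_k$ vanish everywhere. For the last claim take $|B|=1$, and note that $M_0\ne M$ when $M\ne0$. ∎

*Proof of Theorem 1.* Let $X\subseteq\mathcal C_{A+B}$ have dimension $j$. Put $W=\sum_{\alpha\in A}D^\alpha X$ and $M=\langle X\rangle_H$. Then $W\subseteq\mathcal C_B$ and $\langle W\rangle_G=\langle X\rangle_G$. If $W=M$, then $X\subseteq\mathcal C_{H+B}$. So it suffices to prove $\dim W\ge j+d^H(A)-2$ when $W\ne M$.

Since $M$ is a sum of one-dimensional modules, it has a submodule $M'$ such that $W\oplus M'$ is a hyperplane $\ker\pi$. Define
$$\Theta:M\to L^H,\qquad\Theta(S)(h)=\sigma^{h_2}(\pi(D^hS)).$$
This map is nonzero and linear, commutes with the $D^h$, and kills $M'$. The space $\Theta X$ generates $\Theta M$ and vanishes on $A$. Also $X\cap M'=0$, because $D^\alpha(X\cap M')\subseteq W\cap M'$ for $\alpha\in A$. By Lemma 4(a),
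$$d^H(A)-1\le\dim\Theta M/\Theta X\le\dim M/(X\oplus M')=\dim W+1-j.\qquad∎$$

*Proof of Corollary 2.* We may assume $T\ne G$. Applying Theorem 1 and Lemma 4(b) to each $H=\langle s_i\rangle$ in turn gives $d_j(T)\ge d_{j'}(B)$, where $j'=j+\sum r_i$. A $j'$-dimensional subspace of $\mathcal C_B$ has a subspace of dimension $j'-g\ge1$ that vanishes on the whole progression. By Lemma 4, this generates a module of dimension at least $(j'-g)+(b+g)$. ∎

## 3. The decoding problem

Put $a=\delta-1$, $b=r+1$ and $N=a+b$. Translations are isometries, so we may assume $T=B+\{0,s,\dots,(a-1)s\}$. The set of gaps $\Gamma=\{0,\dots,N-2\}\setminus B$ has $a-1$ elements. We assume $N\le n$, since otherwise the code is zero.

Let $S$ be the error, $M=\langle S\rangle_G$ and $w=\dim M<N/2$. We know $S|_T$. Since $d(T)\ge N$, any candidate for $S$ can be verified. It therefore suffices to find $S$ with probability $N^{-O(1)}$.

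**Locators.** Let $R=L[x;\sigma]$, and let $R_k$ be the left $L$-space of polynomials of degree less than $k$. Pair $R$ with $L^G$ by $[\sum p_ix^i,S']=\sum p_iS'(i)$. Then $[xp,S']=\sigma[p,D^1S']$. Hence the unknown space $I=M^\perp$ is a left ideal of codimension $w$.

For a subspace $Q\subseteq R$, put $\rho(Q)=\dim(Q+I)/I$. For finite-dimensional $Q$ and nonzero left ideals $J$, put
$$f(Q)=\dim Q-2\rho(Q)=2\dim(Q\cap I)-\dim Q,\qquad \operatorname{sl}(J)=N-\dim R/J-2\rho(J).$$
The *slack* $\operatorname{sl}(J)$ counts $\dim R/J$ erasures and $\rho(J)$ remaining errors against the distance $N$. We have $\operatorname{sl}(R)\ge1$.

**Guesses for the missing syndromes.** For $\lambda\in L^a$, let $S_\lambda=\sum_{i<a}\lambda_iD^{is}S$. Its values on $B$ are known. Let $\mathcal Z=L^a\oplus L^\Gamma$. We regard $(\lambda,z)\in\mathcal Z$ as the functional on $R_{N-1}$ whose coefficients are $S_\lambda$ on $B$ and $z$ on $\Gamma$. The correct guesses form the unknown subspace $\mathcal Y=\{(\lambda,S_\lambda|_\Gamma)\}$, which annihilates $I\cap R_{N-1}$.

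For $Z\subseteq\mathcal Z$, define the *margin*
$$\mu(Z)=2\dim(Z\cap\mathcal Y)-\dim Z.$$
The Roos hypothesis gives $\mu(\mathcal Z)=1$: measured by dimension, the correct guesses are a strict majority.

The module $M/(M\cap J^\perp)$ has dimension $\rho(J)$ and is generated by $S$ under $D^s$. So the $D^{is}S$ with $i<\rho(J)$ form a basis of it. In particular,
$$S_\lambda\perp J\text{ for some }\lambda\ne0\quad\Longrightarrow\quad\rho(J)<a.\tag{1}$$

**Lemma 5.** Given $J$ with $\operatorname{sl}(J)\ge1$ and $\rho(J)<a$, one can find $S$ in polynomial time.

*Proof.* Try all values of $k=\rho(J)$. Put $W=J^\perp$ and $M'=M+W$, so that $\dim M'=\dim W+k\le N-1-k$. The space $M'|_B$ is known, because $M'$ is spanned by $W$ and the $D^{is}S$ with $i<k$.

If $M'|_B\ne L^B$, find $p\ne0$ supported on $B$ with $p\perp M'$. Then $S$ lies in the module $(Rp)^\perp$, which has dimension at most $N-2$.

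Otherwise, Lemma 4(b) shows that restriction to $B'=B+\{0,s,\dots,(a-1-k)s\}$ is injective on $M'$. Solve the known linear system
$$(\Lambda S)|_{B'}\in W|_{B'},\qquad\Lambda=D^{ks}+\sum_{i<k}\lambda_iD^{is},$$
for the $\lambda_i$. A solution exists, and by injectivity every solution has $\Lambda S\in W$. So $S$ lies in $\Lambda^{-1}(W)$, whose elements have weight at most $\dim W+k<N$.

In both cases $S$ lies in a known $K$-space that meets $\mathcal C_T$ trivially. Linear algebra recovers $S$ from $S|_T$. ∎

The decoder maintains a pair $(J,Z)$, although it cannot observe the slack or the margin. Roughly, each step either finishes or multiplies their product by some factor $\chi>1$ with probability $\chi^{-O(1)}$. The product is at most $N^2$, so a whole run succeeds with probability $N^{-O(1)}$.

Throughout, $\varepsilon=2^{-17}$, and $c,C$ denote positive absolute constants that may change from line to line. We write $\mathbb E[X;\mathcal A]=\mathbb E[X1_{\mathcal A}]$ and $X_+=\max(X,0)$.

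## 4. Increasing the slack

For a finite-dimensional $Q\subseteq R$, put
$$UQ=Q+xQ,\qquad VQ=\{p\in Q:xp\in Q\}.$$
These operations are familiar from Kronecker's theory of matrix pencils.

**Lemma 6.** If $P=V^kQ$ for some $Q$, then
$$f(U^{k+1}P)\ge f(P)+(k+1)\bigl(f(P)-f(VP)\bigr).$$
The same holds with $U$ and $V$ interchanged.

*Proof.* Since $Q\cap xQ=xVQ$, we can define
$$\nu(Q)=\dim UQ-\dim Q=\dim Q-\dim VQ.$$
Apply this identity to $Q$ and to $Q\cap I$. Since $U(Q\cap I)\subseteq UQ\cap I$ and $V(Q\cap I)=VQ\cap I$, we obtain
$$f(UQ)+f(VQ)\ge2f(Q).\tag{2}$$

From $VUQ\supseteq Q\supseteq UVQ$ we get $\nu(UQ)\le\nu(Q)$ and $\nu(VQ)\le\nu(Q)$. Equality holds exactly when $VUQ=Q$ and $UVQ=Q$, respectively.

If $P=V^kQ$, then $V^kU^kP=P$. So $\nu$ is constant on $P,UP,\dots,U^kP$, and hence $VU^jP=U^{j-1}P$ for $1\le j\le k$. By (2), the sequence $f(VP),f(P),f(UP),\dots,f(U^{k+1}P)$ is convex, which gives the claim. The other case is symmetric, using $U^kV^kU^k=U^k$. ∎

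**Lemma 7.** There is a randomized polynomial-time procedure with the following property. Given $u\ge1$ and $P_0=V^{u-1}Q\subseteq R_{N-u}$ with $F_0:=f(P_0)\ge u/12$, it outputs a left ideal $J$ or aborts, and
$$\mathbb E\bigl[(\operatorname{sl}(J)/u)^C;\ \operatorname{sl}(J)\ge u+\min(F_0,3u)-6\varepsilon u\bigr]\ge cF_0/u .$$

*Proof.* Start with $(P,v)=(P_0,u)$ and repeat the following round.

1. Choose $i\ge v$ with probability $v/(i(i+1))$. Put $P_1=V^{i-v}P$, and abort if $P_1=0$.
2. With probability $1/2$, stop and output $J=RP_1$.
3. Otherwise choose $j\ge i$ with probability $i/(j(j+1))$, and abort if $j>N$. Replace $(P,v)$ by $(V^{j+1}U^jP_1,\ j+2)$.

There are $O(N)$ rounds, since $v$ increases. Always $P\subseteq R_{N-u}$, and $P$ lies in the image of $V^{v-1}$.

*Good choices of $i$.* Let $F=f(P)>0$ and $e=f(P_1)-f(VP_1)$. Call $i$ *good* if

* $f(P_1)\ge(1-\varepsilon)F$ and $e\ge1$, and
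* $ie\ge2F$ or $i+1>(1+\varepsilon/4)v$.

As $i$ grows, $f(P_1)$ goes from $F$ to $0$. So the values of $e$ for the $i$ satisfying the first condition sum to at least $\varepsilon F$. At most $\varepsilon v/4$ indices violate the second condition, and each has $e<2F/v$. Therefore $\sum_{i\text{ good}}e\ge\varepsilon F/2$.

*Good continuations.* Fix a good $i$. Put $h(j)=f(U^jP_1)-j$ and $h_0=(1-2\varepsilon)F+i(e-1)$. Lemma 6 gives $h(i)\ge h_0+\varepsilon F$.

Let $J=RP_1$. For $j\ge w$, the increasing chain $U^jP_1+I$ has reached $J+I$. Since $U^jP_1\subseteq J\cap R_{N-u-(i-v)+j}$, it follows that
$$\operatorname{sl}(J)\ge u+(i-v)+h(j)\qquad(j\ge w).$$

If $\operatorname{sl}(J)\ge u+(i-v)+h_0$, call the round good if it stops. In that case set $F'=\operatorname{sl}(J)+v$ and $v'=i+1$.

Otherwise $h(j)<h_0$ for all $j\ge w$. Call the round good if it continues with a $j$ such that $h(j)\ge h_0$ and $e':=h(j)-h(j+1)\ge1$. These $j$ are less than $w$, and their values of $e'$ sum to at least $\varepsilon F$. Let $F',v'$ be the new values of $f(P),v$. Lemma 6, with $U$ and $V$ interchanged, gives
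$$F'\ge h(j)+j+(j+1)(e'-1)\ge h_0+je'.$$

*The potential.* In every good round, $F'\ge(1-2\varepsilon)F+ie$ and $v'\ge i+1$. Fix $k$ with $(1+\varepsilon/4)^k\ge4$, and let $\Phi=Fv^k$. By the second condition on $i$, a good round has $\Phi'\ge2\Phi$.

Given a good $i$, the expectation of $(v'/v)(F'/F)^2$ over good rounds is at least $\frac\varepsilon4\cdot\frac iv\cdot\frac{ie}F$. In the stopping case this follows from $F'\ge\max(ie,F/2)$. In the continuing case the expectation is at least
$$\frac12\sum_{j\text{ good}}\frac{i}{j(j+1)}\cdot\frac jv\cdot\frac{ie}F\cdot\frac{je'}F\ \ge\ \frac\varepsilon4\cdot\frac iv\cdot\frac{ie}F.$$
Averaging over $i$ gives $\mathbb E[(\Phi'/\Phi)^2;\text{good}]\ge\varepsilon^2/16$. Since $\Phi'\ge2\Phi$, a larger constant exponent $C_0$ makes this expectation at least $1$. A run of good rounds must stop, so
$$\mathbb E[(\Phi_{\rm end}/\Phi_{\rm start})^{C_0};\text{ all rounds good}]\ge1.\tag{3}$$

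Along such a run, $F\ge v/12$ and $F\ge\min(F_0,3u)$. Indeed, a continuing round has $F'\ge j\ge v'/3$ and $F'\ge(1-2\varepsilon)F+u$. In the last round,
$$\operatorname{sl}(J)\ge u+(i-v)+(1-2\varepsilon)F.$$
This implies the event in the statement, and also $F',v'\le25\operatorname{sl}(J)$. Thus $\Phi_{\rm end}/\Phi_{\rm start}\le(25\operatorname{sl}(J)/u)^{k+1}u/F_0$. Substitute this in (3) and use $F_0/u\ge1/12$. ∎

## 5. Increasing the margin

Let $Z\subseteq\mathcal Z$. Call a function $\phi$ on the subspaces of $Z$ *admissible* if it takes values in $\{0,\dots,N\}$ and has the form
$$\phi(Y)=q^{-1}\dim_K\sum_i\pi_i(Y).$$
Here the $\pi_i$ are given $K$-linear maps into one space, and $q$, the number of maps and their sizes are polynomially bounded. Such a function is monotone and submodular. Put
$$\Delta_\phi(Y)=2\phi(Y\cap\mathcal Y)-\phi(Y).$$

For $\theta\ge0$, let $Z_\theta$ be the largest minimizer of $\phi(Y)-\theta\dim Y$. By submodularity these spaces form an increasing chain from $\ker\phi:=Z_0$ to $Z$. This is the Harder–Narasimhan chain of $\phi$. We say that $\phi$ has *slopes at most $t$* if $Z_t=Z$, that is, if $\phi(Z)-\phi(Y)\le t\dim Z/Y$ for all $Y$. The restriction of $\phi$ to $Z_\theta$ has slopes at most $\theta$.

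To compute the chain we use the following theorem of Ivanyos, Qiao and Subrahmanyam [8, main theorem and its corollary for small fields].

> Given a linear space $\mathcal B$ of matrices over a finite field, a subspace $X$ maximizing $\dim X-\dim\mathcal BX$ can be found in deterministic polynomial time.

Rectangular matrices are handled by padding with zeros. Let $\mathcal B_0$ be the $K$-span of the maps $\zeta\mapsto\pi_i(\lambda\zeta)$ with $\lambda\in L$. Write $q\theta/m=k_1/k_2$ and take $\mathcal B=\mathcal B_0\otimes K^{k_2\times k_1}$. Any $X$ can be enlarged to a space $Y\otimes K^{k_1}$, with $Y$ an $L$-subspace, without changing $\mathcal BX$. So the theorem yields a minimizer of $\phi(Y)-\theta\dim Y$. The chain jumps only at fractions with numerator and denominator at most $2N$, and between them the minimizer is unique. Hence the whole chain is computable in polynomial time.

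Write $\mu(\theta)=\mu(Z_\theta)$, $\Delta(\theta)=\Delta_\phi(Z_\theta)$ and $\bar\mu(\theta)=\theta^{-1}\int_0^\theta\mu$.

**Lemma 8.** Let $\phi$ be admissible and $t>0$.

(a) $\bar\mu(t)+\int_t^\infty\Delta(\theta)\theta^{-2}\,d\theta\ge\mu(Z)$.

(b) If the slopes are at most $t$, then $\bar\mu(t)\ge\mu(Z)-\Delta_\phi(Z)/t$.

(c) Suppose the slopes are at most $t$, $\mu(\ker\phi)\le0<\mu(Z)$, and $\Delta_\phi(Z)\le1-e$ for an integer $e\ge1$. Then $\int_0^t\mu(\theta)_+^2\,d\theta\ge e\,\mu(Z)/4$.

*Proof.* Put $\Psi(\theta)=\Delta(\theta)-\theta(\mu(\theta)-\bar\mu(\theta))$. This is zero near $0$ and constant between jumps of the chain.

At a jump $Z'\subset Z''$ both spaces are minimizers, so $\phi(Z'')-\phi(Z')=\theta\dim Z''/Z'$. Let $Y',Y''$ be their intersections with $\mathcal Y$. Submodularity and minimality give
$$\phi(Y'')-\phi(Y')\ge\phi(Y''+Z')-\phi(Z')\ge\theta\dim Y''/Y'.$$
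So the jump of $\Delta$ is at least $\theta$ times the jump of $\mu$. Thus $\Psi$ is nondecreasing and nonnegative, which proves (b). Part (a) follows from $\bar\mu'=(\Delta-\Psi)/\theta^2$ and $\bar\mu(\infty)=\mu(Z)$.

For (c), note first that $\bar\mu(t)\ge\mu(Z)+z/t$ with $z>0$ implies $\int_0^t\mu_+^2\ge t\bar\mu(t)^2\ge4z\mu(Z)$. This settles the case $e\ge2$, with $z=e-1$. It also settles the case $e=1$ and $\Psi(t)>1/2$, with $z=1/2$.

So let $e=1$ and $\Psi\le1/2$ on $(0,t]$. We have $\bar\mu\le0$ near $0$ and $\bar\mu(t)\ge\mu(Z)>0$. Let $\theta_0$ be the last zero of $\bar\mu$ in $(0,t)$. Then
$$\mu(Z)\le\int_{\theta_0}^t\Delta(\theta)_+\,\theta^{-2}\,d\theta.$$
Where $\Delta>0$ on this interval, integrality gives $\Delta\ge1$. There $\mu=\bar\mu+(\Delta-\Psi)/\theta\ge\Delta/(2\theta)$, so $\mu_+^2\ge\Delta/(4\theta^2)$. Integrating proves (c). ∎

### Two admissible functions

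Fix $J$ with $\operatorname{sl}(J)\ge1$. For $Y\subseteq\mathcal Z$, let $Y^\perp\subseteq R_{N-1}$ be its annihilator. For $u\ge1$, put
$$Q_u(Y)=V^{u-1}(J\cap Y^\perp),\qquad\varphi_u(Y)=\dim Q_u(0)/Q_u(Y).$$
Here $Q_u(0)=J\cap R_{N-u}$. Write $\operatorname{Tr}$ for the trace of $L/K$. The function $\varphi_u$ is admissible: take $q=m$, and for $i<u$ let $\pi_i(\zeta)$ be the functional $p\mapsto\operatorname{Tr}\zeta(x^ip)$ on $Q_u(0)$.

For $Y=Z\cap\mathcal Y$, the space $Q_u(Y)$ contains both $Q_u(Z)$ and $I\cap Q_u(0)$. So $\rho(Q_u(Z))\le\rho(J)-\varphi_u(Y)$, and therefore
$$f(Q_u(Z))\ge\operatorname{sl}(J)-u+\Delta_{\varphi_u}(Z).\tag{4}$$

**Lemma 9.** From $(J,Z,u)$ one can construct an admissible function $\psi$ on $Z$ with the following properties. Put $Q=Q_u(Z)$, and suppose that $e:=f(Q)-f(VQ)\ge1$.

(a) $\Delta_\psi(Z)\le1-e$.

(b) $u_0(\psi(Z)-\psi(Y))\le\varphi_{u_0}(Z)-\varphi_{u_0}(Y)$ for all $Y\subseteq Z$ and $1\le u_0\le u$.

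(c) If $\mu(\ker\psi)\ge1$, then $S$ can be found in polynomial time.

*Proof. Construction.* Let $\xi$ be a commuting indeterminate, and write $X_\xi=X\otimes_KK(\xi)$. Left multiplication by $x$ is $K$-linear. For $Y\subseteq Z$, define
$$\mathcal K(Y)=\{p\in Q_{u+1}(Y)_\xi:(x-\xi)p\in Q_\xi\},\qquad\mathcal K=\mathcal K(0),\qquad\psi(Y)=\tfrac1m\dim_{K(\xi)}\mathcal K/\mathcal K(Y).$$
Note that $\mathcal K(Z)=(VQ)_\xi$. For $p\in\mathcal K$ and $\zeta\in Z$, the definition of $Q$ gives
$$\operatorname{Tr}\zeta(x^ip)=\xi^i\operatorname{Tr}\zeta(p)\qquad(0\le i\le u).\tag{5}$$
So $\mathcal K(Y)$ is the common kernel in $\mathcal K$ of the functionals $\operatorname{Tr}\zeta$ with $\zeta\in Y$. Thus $m\psi(Y)$ is the dimension of their $K(\xi)$-span.

To see that $\psi$ is integer-valued, consider the elements $\sum_{0\le i<k}p_i\xi^i$ of $\mathcal K(Y)$. They are defined by $p_i\in Q_{u+1}(Y)$ and $xp_i-p_{i-1}\in Q$ for all $i$. They form an $L$-space under $\lambda\cdot(p_i)=(\sigma^{-i}(\lambda)p_i)$. For large $k$, the $K$-dimension of this space is $k\dim_{K(\xi)}\mathcal K(Y)$ plus a constant. Hence $m$ divides $\dim_{K(\xi)}\mathcal K(Y)$.

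Each $\mathcal K(Y)$ is the kernel of a matrix pencil over $K$ with at most $mN$ columns. So $\psi$ is unchanged if we replace $\xi$ by an algebraic element of degree $mN+1$ over $K$. The $K(\xi)$-span above is then the $K$-span of the $\xi^i\operatorname{Tr}\zeta$ with $i\le mN$. Therefore $\psi$ is admissible.

(a) Since $e\ge1$, we have $Q\cap I\ne0$. The ring $R$ is a free left $K[x]$-module, so $R\cap(x-\xi)R_\xi=0$. Hence $x-\xi$ injects $\mathcal K$ into a proper subspace of $Q_\xi$. By integrality,
$$\psi(Z)\le\dim Q-\dim VQ-1.$$
Next, $(x-\xi)(I\cap Q_{u+1}(0))_\xi$ has codimension at most $m$ in $(I\cap Q_u(0))_\xi$. So $\mathcal K\cap I_\xi$ has $K(\xi)$-dimension at least $m(\dim(Q\cap I)-1)$. The space $\mathcal K(Z\cap\mathcal Y)$ contains both $\mathcal K\cap I_\xi$ and $(VQ)_\xi$. Thus
$$\psi(Z)-\psi(Z\cap\mathcal Y)\ge\dim(Q\cap I)-\dim(VQ\cap I)-1.$$
Subtracting twice the second inequality from the first gives (a).

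(b) Let $Z^*$ be the $K$-dual of $Z$. Map $Q_{u_0}(Y)$ to $(Z^*)^{u_0}$ by $p\mapsto(\zeta\mapsto\operatorname{Tr}\zeta(x^ip))_{i<u_0}$. The image $X$ has $K$-dimension $m(\varphi_{u_0}(Z)-\varphi_{u_0}(Y))$. Applying (5) to $\mathcal K(Y)$ shows that $X_\xi$ contains $(1,\xi,\dots,\xi^{u_0-1})\otimes W$, for a space $W$ of $K(\xi)$-dimension $m(\psi(Z)-\psi(Y))$.

The same holds for each of $u_0$ independent indeterminates in place of $\xi$. Over the field they generate, the resulting $u_0$ subspaces are independent by Vandermonde's determinant. This proves (b).

(c) Let $J_1=RQ\subseteq J$, and let $d_0$ be the largest degree in $Q$. We first show that $\ker\psi$ annihilates $J_1\cap R_{d_0}$.

Write $p\in J_1\cap R_{d_0}$ as $\sum_{j\ge0}x^jq_j$ with $q_j\in Q$. For $i\ge0$, put $p_i=\sum_{j\ge i}x^{j-i}q_j$. Then $p_0=p$ and $xp_{i+1}=p_i-q_i$, so all these $p_i$ lie in $J_1\cap R_{d_0}$. For $i\le0$, recursively choose $p_{i-1}\in(xp_i+Q)\cap R_{d_0}$ by cancelling the coefficient of $x^{d_0}$. The Laurent series $\sum p_i\xi^i$ lies in $\mathcal K\otimes_{K(\xi)}K((\xi^{-1}))$. It is therefore killed by $\operatorname{Tr}\zeta$ for every $\zeta$ in the $L$-space $\ker\psi$. Its constant coefficient gives $\zeta(p)=0$.

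Euclidean division gives $J=J_1+(J\cap R_{d_0})$. So the restriction of each $\zeta\in\ker\psi$ to $J\cap R_{d_0}$ extends to a computable functional $\tilde\zeta$ on $J/J_1$.

Suppose that $\zeta$ also lies in $\mathcal Y$ and comes from $S_\lambda$. Division by a nonzero element of $Q\cap I$ gives $J_1=(J_1\cap I)+(J_1\cap R_{d_0})$. Hence $S_\lambda\perp J_1$, and $\tilde\zeta=[\,\cdot\,,S_\lambda]$ on all of $J$.

For $Y\subseteq\ker\psi$, let $J_Y$ be the largest left ideal in $J$ killed by all $\tilde\zeta$ with $\zeta\in Y$. It is cut out by the conditions $\tilde\zeta(x^ip)=0$ for $i<N$, so $\phi(Y)=\dim J/J_Y$ is admissible.

Let $Z'$ be a member of maximal margin in the chain of $\phi$. Then $\mu(Z')\ge1$. Also $\Delta_\phi(Z')\ge0$, because $\Delta=\Psi+\theta(\mu-\bar\mu)$. Put $Y'=Z'\cap\mathcal Y$, which is nonzero. The ideal $J_{Y'}$ contains both $J_{Z'}$ and $I\cap J$, so $\rho(J_{Z'})\le\rho(J)-\phi(Y')$. Therefore
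$$\operatorname{sl}(J_{Z'})\ge\operatorname{sl}(J)+\Delta_\phi(Z')\ge1.$$
By (1), $\rho(J_{Z'})<a$. Applying Lemma 5 to the ideal of every member of the chain finds $S$. ∎

## 6. Proof of Theorem 3

A *state* is a tuple $(J,Z,\eta,\kappa)$ with integers $\eta\ge2$ and $\kappa\ge1$. It is *valid* if $\operatorname{sl}(J)\ge\eta$ and $\mu(Z)\ge\kappa$. Valid states have $\eta,\kappa\le N$.

**Start.** If $w<a$, Lemma 5 with $J=R$ finds $S$. Otherwise take $J=R$. Since $R=I+R_{N-1}$, implication (1) gives $\varphi_1(\mathcal Y)=a$. Also $\varphi_1(\mathcal Z)\le2a-1$, so (4) gives $f(Q_1(\mathcal Z))\ge1$. With probability at least $cN^{-C}$, Lemma 7 with $u=1$ now produces an ideal $J$ of slack at least $2$. Then $(J,\mathcal Z,2,1)$ is valid.

**One step.** Given a state, put
$$u_0=\lfloor\eta/2\rfloor,\qquad t=2^{-11}/\kappa,\qquad\gamma=tu_0.$$
Thus $2u_0\le\eta\le3u_0$. Let $(Z_\theta)$ be the $\varphi_{u_0}$-chain of $Z$.

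First run the procedure of Lemma 9(c) for every member of this chain and every $u\in[u_0,\eta)$, and stop if it finds $S$. Otherwise perform one of the following moves, chosen uniformly at random.

1. Draw $\theta>\gamma$ with density $\gamma/\theta^2$. Apply Lemma 7 to $Q_{u_0}(Z_\theta)$ with $u=u_0$, obtaining $J'$. Output $(J',Z)$.
2. Draw $Z'=Z_\theta$ with $\theta$ uniform in $(0,\gamma)$. Apply Lemma 7 to $Q_\eta(Z')$ with $u=\eta$, obtaining $J'$. Output $(J',Z')$.
3. Draw $Z'$ as in move 2. With probability $1/2$, draw $Z''$ from the $\varphi_{u_0}$-chain of $Z'$, with parameter uniform in $(0,\gamma)$. Otherwise choose an integer $u\in[u_0,\eta)$ uniformly, and draw $Z''$ from the $\psi$-chain for $(J,Z',u)$, with parameter uniform in $(0,t)$. Output $(J,Z'')$.

For the output $(J^*,Z^*)$, put
$$\chi_1=\max(1,\operatorname{sl}(J^*)/\eta),\qquad\chi_2=\max(1,\mu(Z^*)/\kappa),\qquad\chi=\chi_1\chi_2.$$

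**Claim.** If the state is valid and the initial test does not find $S$, then
$$\mathbb E[\chi^C;\ \chi_1\ge1+\varepsilon\text{ or }\chi_2\ge2]\ge c .$$

It suffices to prove this for one of the three moves.

*Case 1: $\bar\mu(\gamma)<\kappa/2$.* In move 1, Lemma 8(a) gives $\mathbb E\,\Delta(\theta)\ge\gamma\kappa/2=32\varepsilon u_0$. Hence
$$\mathbb E[\Delta;\ \Delta\ge16\varepsilon u_0]\ge16\varepsilon u_0.$$
On this event, (4) gives $f(Q_{u_0}(Z_\theta))\ge\eta-u_0+\Delta$. The event in Lemma 7 then implies $\operatorname{sl}(J')\ge\eta+10\varepsilon u_0\ge(1+\varepsilon)\eta$. Averaging the bound of Lemma 7 over $\theta$ proves the claim.

In the remaining cases $\mathbb E\,\mu(Z')_+\ge\kappa/2$. Write $F(u)=f(Q_u(Z'))$.

*Case 2: $\mathbb E[\mu(Z')_+;\ F(\eta)\ge u_0/4]\ge\kappa/4$.* Use move 2. When $F(\eta)\ge u_0/4\ge\eta/12$, Lemma 7 gives $\mathbb E[\chi_1^C;\chi_1\ge1+\varepsilon]\ge c$ conditionally on $Z'$. Multiply by $\chi_2\ge\mu(Z')_+/\kappa$ and average over $Z'$.

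*Case 3: $\mathbb E[\mu(Z')_+;\ F(\eta)<u_0/4]\ge\kappa/4$.* Use move 3. Fix $Z'$ with $\mu':=\mu(Z')\ge1$ and $F(\eta)<u_0/4$. On $Z'$, the function $\varphi_{u_0}$ has slopes at most $\gamma$.

Suppose $F(u_0)\le u_0/2$. Then (4) gives $\Delta_{\varphi_{u_0}}(Z')\le-u_0/2$. By Lemma 8(b), the first branch has $\mathbb E\,\mu(Z'')\ge\mu'+1/(2t)$. Hence $\mathbb E\,\mu(Z'')_+^2\ge2\mu'/t$ in that branch.

Suppose instead $F(u_0)>u_0/2$. There are at most $2u_0$ differences $e_u=F(u)-F(u+1)$ with $u_0\le u<\eta$, and their sum is at least $u_0/4$. So the mean of $(e_u)_+$ is at least $1/8$. When $e_u\ge1$, Lemma 9 shows that $\psi$ has slopes at most $\gamma/u_0=t$ and that $\Delta_\psi(Z')\le1-e_u$. Also $\mu(\ker\psi)\le0$, because the initial test failed. By Lemma 8(c), the second branch has $\mathbb E\,\mu(Z'')_+^2\ge\mu'/(32t)$.

Averaging over the branch and over $Z'$ gives
$$\mathbb E\,\mu(Z'')_+^2\ge\frac{\kappa}{256\,t}=8\kappa^2.$$
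So $\mathbb E[\chi_2^2;\chi_2\ge2]\ge4$. This proves the claim.

**Updating the state.** Choose $i,j\ge0$ with probability $2^{-i-j-2}$, and put $\eta'=\lceil(1+\varepsilon)^i\eta\rceil$ and $\kappa'=2^j\kappa$. Replace $J$ by $J^*$ if $i>0$, and $Z$ by $Z^*$ if $j>0$. Abort if $i=j=0$ or $\max(\eta',\kappa')>N$. A run thus has $O(\log N)$ steps, each taking polynomial time.

Consider the event in the claim. The choice $i=\lfloor\log_{1+\varepsilon}\chi_1\rfloor$, $j=\lfloor\log_2\chi_2\rfloor$ has probability at least $\chi^{-C}/4$. It gives a valid state with $\eta'\kappa'/(\eta\kappa)\ge\max(1+\varepsilon,\chi/4)$. So for a sufficiently large absolute constant $C_1$,
$$\mathbb E\bigl[(\eta'\kappa')^{C_1};\ \text{no abort, new state valid}\bigr]\ge(\eta\kappa)^{C_1}.$$

By downward induction on $\eta\kappa\le N^2$, a run from a valid state finds $S$ with probability at least $(\eta\kappa/N^2)^{C_1}$. Including the start, one run succeeds with probability $N^{-O(1)}$. Repeating until a candidate is verified proves Theorem 3. ∎
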